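# Normal bundles of space curves via triple points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, in every characteristic, of the Coskun–Larson–Vogt theorem on the stability of normal bundles of general Brill–Noether space curves. We regard a line subbundle as a family of tangent planes, and degenerate the curve so that its branches meet in threes. One computation on $\mathbb P^1$ controls the limit of the planes at a triple point, and the theorem follows by attaching lines and twisted cubics.

## 1. Introduction

Let $k$ be an algebraically closed field, and let $g\ge0$ and $4d-3g-12\ge0$. The space of nondegenerate degree $d$ maps from smooth genus $g$ curves to $\mathbb P^3$ has a unique irreducible component dominating the moduli of curves. Its general member is an embedding, called a *general Brill–Noether space curve*. See [LV, §1], and [CJL, §1] for references in arbitrary characteristic.

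**Theorem** (Coskun–Larson–Vogt [CLV]). *Let $C\subset\mathbb P^3$ be a general Brill–Noether curve of degree $d$ and genus $g$.*

1. *$N_C$ is stable if and only if $g\ge2$ and $(d,g)\notin\{(5,2),(6,4)\}$.*
2. *$N_C$ is strictly semistable if and only if $g<2$ and one of the following holds: $\operatorname{char}k\ne2$, $g=1$, or $d$ is odd.*
3. *$N_C$ is unstable if and only if $(d,g)\in\{(5,2),(6,4)\}$, or $\operatorname{char}k=2$, $g=0$ and $d$ is even.*

**Previous work.** Stability was proved for $(6,2)$ by Sacchiero, for $(6,3)$ by Ellia, for $(7,5)$ by Ballico and Ellia, and for $(9,9)$ by Newstead. Ellingsrud and Hirschowitz announced an asymptotic result. References are in [CLV, §1]. The interpolation theorem of Larson and Vogt [LV] implies the semistability assertions, but not stability. Recent work in higher dimension [CJL, Liu] uses the Theorem as an input.

The only complete proof I know is that of [CLV]. It uses stability on nodal curves, elementary modifications, and three kinds of degeneration to reduce to seventeen base cases (nine if $\operatorname{char}k\neq2$). These cases are the hardest part. They require a study of gluing data and of their limits, and separate arguments for $(6,2)$ and $(7,5)$.

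**What is new.** The statement is that of [CLV]; the contribution is a simpler proof of all of it. There is one degeneration lemma (Lemma 1), and it is independent of the characteristic. We use no elementary modifications, no normal bundles or stability on singular curves, and no four-secant conics. The small cases $(6,2)$, $(6,3)$, $(7,5)$ and $(9,8)$ are the first members of infinite families that are treated uniformly. No earlier theorem on normal bundles is assumed.

**Borrowed ideas.** Describing subbundles by tangent planes is classical; compare [EV]. Letting two attached curves collide at a point is an idea of [CLV, §§4, 5, 8]. The step $d\mapsto d+2$ and the explanations of the unstable cases also appear there, and are reproved here. Rescaling at a point, as in Lemma 1, is a local form of Ran's fan degenerations [R]. Attaching five-secant twisted cubics goes back at least to Sernesi [S].

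**Standard facts used.** Write $T=T_{\mathbb P^3}$.

* Any deformations over $k[[t]]$ of the nodes of a projective nodal curve $X$ are induced by a projective deformation of $X$. A map $f\colon X\to\mathbb P^3$ with $H^1(f^*T)=0$ extends over every such deformation.
* Stability and semistability are open in families of bundles on smooth curves.
* In genus $0$ or $1$, no bundle of rank two and even degree is stable (Grothendieck; Atiyah [A]).

An *immersion* is an unramified map. Call the pair $(d,g)$ *(semi)stable* if, over some algebraically closed extension of $k$, there is a nondegenerate degree $d$ immersion $f$ of a smooth connected genus $g$ curve with $H^1(f^*T)=0$ and with (semi)stable normal bundle $N_f$. The vanishing makes the forgetful map to the moduli of curves smooth at $f$, so $f$ lies in the Brill–Noether component. By openness, the general Brill–Noether curve then has the same two properties.

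## 2. Plane fields

Let $f\colon Y\to\mathbb P^3$ be a degree $d$ immersion of a smooth connected projective curve of genus $g$. The bundle $E=N_f^\vee(1)$ has rank two and degree $-2(d+g-1)$. Its fibre at $y$ is the space of linear forms vanishing on the tangent line at $y$.

A *plane field* on $Y$ is a morphism $\varphi\colon Y\to\mathbb P^{3*}$ such that each plane $\varphi(y)$ contains the tangent line at $y$. The line subbundles of $E$ are exactly the bundles $\varphi^*\mathcal O(-1)$. Put $\deg\varphi=\deg\varphi^*\mathcal O(1)$, and define the *excess*
$$e(\varphi)=\deg\varphi-(d+g-1).$$
Thus **$N_f$ is semistable if and only if every plane field has excess $\ge0$, and stable if and only if every plane field has excess $\geq1$.** We need three remarks.

**(P1)** *Distinct plane fields satisfy $e(\varphi)+e(\psi)\ge0$. If equality holds, $E$ is the direct sum of the two subbundles.* Indeed, their direct sum injects into $E$. In particular, the existence of one plane field of excess $0$ implies semistability.

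**(P2)** Call $Y$ *balanced* if $E\cong A\oplus A$ for a line bundle $A$. *Then plane fields correspond to maps $Y\to\mathbb P^1$, and the excess is the degree of the map.* So the plane fields of excess $0$ form a $\mathbb P^1$, which evaluation at any point identifies with the pencil of tangent planes there.

Lines and elliptic quartics are balanced, being complete intersections of two surfaces of equal degree. Twisted cubics are also balanced. On such a curve, linear forms restrict to binary cubics, and the tangent planes at the point $\ell=0$ correspond to the cubics $\ell^2m$ with $m$ linear. Hence $E\cong\mathcal O_{\mathbb P^1}(-2)^{\oplus2}$.

**(P3)** *If $f(Y)$ is nondegenerate and lies on a quadric $Q$, the tangent planes to $Q$ give a plane field $\varphi_Q$ with $e(\varphi_Q)\le1-g$. Equality holds if $Q$ is smooth.* Indeed, the Gauss map of $Q$ is given by linear forms.

### The unstable cases

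If $(d,g)=(5,2)$ or $(6,4)$, then $h^0(\mathcal O_C(2))=9$. So $C$ lies on a quadric, and $N_C$ is unstable by (P3).

Now let $\operatorname{char}k=2$, $g=0$ and $d=2n$. Write the four coordinates of the curve as
$$f_i(s)=p_i(s^2)+s\,q_i(s^2),\qquad \deg p_i\le n,\quad\deg q_i\le n-1.$$
Then $f_i'(s)=q_i(s^2)$. For polynomials $a_i$ of degree at most $n-1$, the equations $\sum a_ip_i=\sum a_iq_i=0$ are $4n-1$ linear conditions on $4n$ unknowns. A nonzero solution gives a plane field $(a_i(s^2))_i$ of degree at most $d-2$. Its excess is negative, so $N_C$ is unstable.

## 3. Smoothing triple points

A *core* is an integral nondegenerate curve $D\subset\mathbb P^3$, with at worst nodes, such that $H^1(T|_D)=0$.

Every integral, at worst nodal curve of type $(1,2)$, $(2,2)$, $(2,3)$ or $(3,3)$ on a smooth quadric is a core. To see this, use the Euler sequence to write $H^1(T|_D)$ as the cokernel of $H^1(\mathcal O_D)\to H^1(\mathcal O_D(1))^{4}$. For the first three types the target is zero. For the last, $\omega_D=\mathcal O_D(1)$, and the map is dual to the injection $k^4\to H^0(\mathcal O_D(1))$.

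**Definition.** A *frame* consists of

* a core $D$;
* a finite set of points of $D$, called *vertices*, that includes all nodes of $D$;
* finitely many lines, each through one or two vertices, and twisted cubics, each through five vertices.

We require that exactly three branches of the union pass through each vertex, and that their tangent lines are not coplanar. Intersections away from the vertices are ignored.

The *components* of the frame are the normalization $Y_0$ of $D$ and the lines and cubics $Y_1,\dots,Y_m$. Let $Y_i$ have degree $d_i$ and genus $g_i$, and let $v$ be the number of vertices. The *type* of the frame is
$$(d,g)=\Big(\sum d_i,\ \ g_0-m+2v\Big).$$
It satisfies
$$d+g-1=\sum_i(d_i+g_i-1)+2v.\tag{1}$$

At each vertex, fix affine coordinates $x_1,x_2,x_3$ centred there, such that the $i$-th branch is tangent to the $x_i$-axis. A *weight* at the vertex is a vector $\lambda\in(k^*)^3$. Three planes $H_1,H_2,H_3$, tangent to the respective branches, are *matched* if there is a nonzero $c\in k^3$ with
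$$\lambda_1c_1+\lambda_2c_2+\lambda_3c_3=0,\qquad H_i=\Big\{\sum_{j\ne i}c_jx_j=0\Big\}.\tag{2}$$
At least two of the $c_i$ are then nonzero. The following properties hold for any numbering of the branches.

**(M1)** *The matched triples form a $\mathbb P^1$, which maps isomorphically to each of the three pencils of tangent planes.* These maps are the projections of the line $\lambda\cdot c=0$ from the three coordinate points of $\mathbb P^2$.

**(M2)** *In a matched triple, $H_1\ne H_2$.* Otherwise $c_1=c_2=0$.

**(M3)** *For general $\lambda$, a given triple is not matched. For general $\lambda$, a given pair $H_1,H_2$ does not extend to a matched triple, unless both planes contain the third tangent line.* Indeed, if $c_3\neq0$, then $H_1$ and $H_2$ determine $c$ up to scale, so (2) is a nontrivial linear condition on $\lambda$. If $c_3=0$, both planes contain the $x_3$-axis. The first assertion follows because some $c_i$ is nonzero.

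Fix a weight at each vertex. A collection $(\varphi_i)$ of plane fields, one on each component, gives three planes at each vertex. Define
$$\operatorname{cost}(\varphi_0,\dots,\varphi_m)=\sum_i e(\varphi_i)+\#\{\text{vertices where the three planes are not matched}\}.$$

**Lemma 1.** *Consider a weighted frame of type $(d,g)$. If every collection has cost $\ge0$, then $(d,g)$ is semistable. If every collection has cost $\ge1$, then $(d,g)$ is stable.*

*Proof.* **Step 1: a nodal curve.** For each vertex take a copy $Z$ of $\mathbb P^1$. Choose binary linear forms $\ell_1,\ell_2,\ell_3$ with sum zero and with distinct zeros $z_1,z_2,z_3\in Z$. Attach $Z$ to $\bigsqcup Y_i$ by gluing $z_j$ to the $j$-th branch at the vertex. This gives a connected nodal curve $X$ of arithmetic genus $g$, and a degree $d$ map $f\colon X\to\mathbb P^3$ that contracts each $Z$ to its vertex.

We claim that $H^1(f^*T)=0$. Let $X'$ be the union of $Y_0$ and the curves $Z$. The map $X'\to D$ only contracts rational tails and bridges, so $H^1(f^*T|_{X'})=H^1(T|_D)=0$. The kernel of $f^*T\to f^*T|_{X'}$ is
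$$\bigoplus_{i\ge1}T|_{Y_i}(-\text{vertices on }Y_i).$$
This has no $H^1$, because $T$ restricts to $\mathcal O(2)\oplus\mathcal O(1)^{2}$ on a line and to $\mathcal O_{\mathbb P^1}(4)^{3}$ on a twisted cubic. The claim follows.

**Step 2: a smoothing.** On each $Z$ put $\xi_i=\lambda_i\ell_{i+1}/\ell_i$, with indices modulo $3$. Then
$$d\xi_i=\lambda_i\,\theta/\ell_i^2,\qquad\text{where }\theta=\ell_1\,d\ell_2-\ell_2\,d\ell_1.\tag{3}$$
At the node $z_j$, use the coordinate $u=x_j$ on the $j$-th branch and the coordinate $w=1/\xi_j$ on $Z$. Choose a smoothing $\mathcal X$ of $X$ over $k[[t]]$ that is given formally by $uw=t$ at every node. By Step 1, $f$ extends to $F\colon\mathcal X\to\mathbb P^3$.

Regard $x_i$ as a function on $\mathcal X$ near $Z$. It vanishes on $Z$, so $x_i/t$ is regular along $Z$ away from the nodes. At $z_j$, where $Z=\{u=0\}$, we have $x_i=uh_i$ with $h_i(z_j)=\delta_{ij}$. Hence $x_i/t=h_i/w$. The restriction of $x_i/t$ to $Z$ therefore has the same polar parts as $\xi_i$, so
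$$(x_i/t)|_Z=\xi_i+\text{constant}.\tag{4}$$

Let $C$ be the geometric generic fibre of $\mathcal X$. By semicontinuity, $F|_C$ is nondegenerate and $H^1(F^*T|_C)=0$. To see that $F|_C$ is an immersion, consider the specialization in $X$ of a point of $C$. Off the curves $Z$, the map $f$ is already an immersion. At a point of $Z$ other than a node, $x_1/t$ is a coordinate along the fibres by (4). At $z_j$, the family has equation $x_j\cdot(w/h_j)=t$, so $x_j$ is a coordinate on $C$.

It now suffices to show that every plane field $\varphi$ on $C$ gives a collection of cost at most $e(\varphi)$.

**Step 3: the limit of a plane field.** After a finite base change, $\varphi$ is a rational map $\mathcal X\dashrightarrow\mathbb P^{3*}$. The surface $\mathcal X$ is still normal, with special fibre $X$, so $\varphi$ is defined outside finitely many points. It induces morphisms $\varphi_i$ on the $Y_i$ and $\varphi_Z$ on the curves $Z$. The $\varphi_i$ are plane fields, since tangency is a closed condition.

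Call a node of $X$ a *jump* if the morphisms on its two branches take different values there. The closure of the graph of $\varphi$ is flat over the base. Its fibres over $\mathcal X$ are connected, by Zariski's connectedness theorem. So over each jump it contains a curve, on which $\mathcal O_{\mathbb P^{3*}}(1)$ has positive degree. Comparing degrees on the generic and special fibres gives
$$\deg\varphi\ \ge\ \sum_i\deg\varphi_i+\sum_Z\big(\deg\varphi_Z+\#\{\text{jumps on }Z\}\big).\tag{5}$$

Near the generic point of $Z$, write the plane $\varphi$ as $(a_0:a_1:a_2:a_3)$, where the $a_i$ are regular and do not all vanish on $Z$. Tangency means
$$a_0+\sum_{i=1}^3 a_ix_i=0,\qquad\sum_{i=1}^3 a_i\,dx_i=0,$$
with differentials taken along the fibres. The first equation gives $a_0|_Z=0$. So $\varphi_Z=(0:b_1:b_2:b_3)$ for binary forms $b_i$ of degree $\deg\varphi_Z$. Divide the second equation by $t$ and restrict to $Z$. By (3) and (4),
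$$\frac{\lambda_1b_1}{\ell_1^2}+\frac{\lambda_2b_2}{\ell_2^2}+\frac{\lambda_3b_3}{\ell_3^2}=0.$$
Hence $\ell_i^2$ divides $b_i$ for each $i$, and $\deg\varphi_Z\ge2$.

If $\deg\varphi_Z=2$, then $b_i=c_i\ell_i^2$ with $\sum\lambda_ic_i=0$. The two squares $\ell_j^2$ with $j\neq i$ agree at $z_i$, so $\varphi_Z(z_i)$ is the plane $H_i$ of (2). If moreover $Z$ has no jump, the collection $(\varphi_i)$ is matched at this vertex.

Thus each $Z$ contributes at least $2$ to (5), and at least $3$ if its vertex is not matched. Subtracting (1) from (5) gives $e(\varphi)\ge\operatorname{cost}(\varphi_0,\dots,\varphi_m)$. ∎

If all components are balanced, every cost is nonnegative. Two loops in the frame then suffice for stability.

**Lemma 2.** *Suppose that all components of a frame of type $(d,g)$ are balanced. Suppose that there are distinct components $Y,Y',Y''$ and distinct vertices $p,q,r$ with*
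$$p\in Y\cap Y'\cap Y'',\qquad q\in Y\cap Y',\qquad r\in Y\cap Y''.$$
*Then $(d,g)$ is stable.*

*Proof.* Consider triples $(\varphi,\varphi',\varphi'')$ of plane fields of excess $0$ on $Y,Y',Y''$. By Lemma 1, it suffices to choose the weights so that no such triple belongs to a collection matched at $p$, $q$ and $r$.

Call a triple *$q$-special* if $\varphi(q)$ and $\varphi'(q)$ both contain the third tangent line at $q$. By (P2), this determines $\varphi$ and $\varphi'$. Define *$r$-special* in the same way, using $\varphi(r)$ and $\varphi''(r)$. At most one triple has both properties. By (M3), we can choose the weight at $p$ so that this triple is not matched at $p$.

By (M1) and (P2), the triples matched at $p$ form a curve $\Gamma\cong\mathbb P^1$, parametrized by $\varphi$. It has at most one $q$-special point and at most one $r$-special point, and no point is both. Let $\gamma\in\Gamma$ be the $r$-special point if there is one, and otherwise any point that is not $q$-special.

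Let $\Gamma'\subset\Gamma$ be the set where $\varphi(q),\varphi'(q)$ extend to a matched triple at $q$. It is closed by (M1). By (M3), we can choose the weight at $q$ so that $\gamma\notin\Gamma'$. Then $\Gamma'$ is finite and has no $r$-special point. By (M3) again, a general weight at $r$ excludes every point of $\Gamma'$. ∎

## 4. The frames

### Chords of a twisted cubic

**Proposition 3.** *The pairs $(g+3,g)$ for $g\ge3$, and the pair $(7,2)$, are stable.*

*Proof.* Take a twisted cubic as core. For $(g+3,g)$, attach the $g$ sides of an inscribed $g$-gon, whose corners are the vertices. For $(7,2)$, take three vertices $p,q,r$, and attach the chords $pq$ and $pr$, a general line through $q$, and a general line through $r$.

These are frames, because no plane meets a twisted cubic in a scheme of length four. Lemma 2 applies to the cubic and two adjacent chords. ∎

### Chords of a nodal curve on a quadric

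Let $Q$ be a smooth quadric and $x\in Q$. Projection from $x$ identifies the blow-up of $Q$ at $x$ with the blow-up of $\mathbb P^2$ at two points $a,b$. The exceptional curve over $x$ corresponds to the line $ab$, and the two lines of $Q$ through $x$ are contracted to $a$ and $b$. We transport two plane curves, both transverse to the line $ab$, to $Q$.

* A smooth cubic through $a$ but not $b$ gives a curve $D_5$ of type $(2,3)$ and geometric genus $1$. It has one node, at $x$.
* A quartic through $a$ and $b$, whose only singularity is one node, gives a curve $D_6$ of type $(3,3)$ and geometric genus $2$. It has two nodes $x,y$, and the line $xy$ does not lie on $Q$.

In both cases the node at $x$ comes from the two remaining points of the plane curve on $ab$. These curves exist in every characteristic: choose the plane curve first, then a transverse line, then $a$ and $b$.

**Lemma 4.** *On the normalization of $D_5$ or $D_6$, every plane field other than $\varphi_Q$ has excess $\geq 1$.*

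*Proof.* For $D_6$ we have $e(\varphi_Q)=-1$, and (P1) applies.

For $D_5$ we have $e(\varphi_Q)=0$. Suppose another plane field has excess $\le0$. By (P1), the subbundle $\mathcal O(-1)\subset E$ given by $\varphi_Q$ is a direct summand. Since $\det E=\omega^{-1}(-2)=\mathcal O(-2)$, the curve is balanced.

Now consider the planes through $x$ that project to the tangent lines of the plane cubic. They form a plane field given by the partial derivatives of the cubic. These are quadratic forms with no common zero on the cubic, so the plane field has degree $6$ and excess $1$. By (P2), it gives a map of degree one from an elliptic curve to $\mathbb P^1$, which is impossible. ∎

**Proposition 5.** *The pairs $(g+4,g)$ for $g\ge2$, and $(g+2,g)$ for $g\ge5$, are stable.*

*Proof.* Take $D=D_5$ or $D_6$ as core, and attach a chain of $n\ge1$ lines $p_0p_1,\dots,p_{n-1}p_n$. Here $p_0=x$, and $p_1,\dots,p_{n-1}$ are general points of $D$. For $D_5$, let $p_n$ be a general point of $\mathbb P^3$. For $D_6$, let $p_n=y$. The vertices are those $p_i$ that lie on $D$. The types are $(5+n,1+n)$ and $(6+n,4+n)$ respectively.

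We check that this is a frame. Each line meets $Q$ in exactly two points. So it is transverse to $Q$ and contains no further vertex. This gives non-coplanarity at the nodes. It also shows that no line is tangent to $D$, which gives non-coplanarity at each smooth vertex that has a general point as a neighbour in the chain.

The only remaining case is the chain $x,p_1,y$. Here we need a general tangent line of $D_6$ to miss $xy$. This holds because projection from $xy$ is a degree two map from a genus two curve to $\mathbb P^1$, and is therefore separable.

Choose any weights, and consider a collection $(\varphi_i)$. The lines contribute nonnegative excess. If $\varphi_0\ne\varphi_Q$, the cost is at least $1$ by Lemma 4. If $\varphi_0=\varphi_Q$, the two branches at each node carry the same plane, so no node is matched, by (M2). The cost is then at least $0+1$ for $D_5$, and at least $-1+2$ for $D_6$. Apply Lemma 1. ∎

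### Two inductive steps

**Proposition 6.** *If $(d,g)$ is stable, or semistable, then so is $(d+2,g)$.*

*Proof.* Take a general Brill–Noether curve of degree $d$ and genus $g$ as core. Attach two general lines through a single vertex. Every collection has cost at least $e(\varphi_0)$, so Lemma 1 applies. ∎

**Proposition 7.** *If $(d,g)$ is stable, or is one of $(3,0)$, $(4,1)$, $(5,2)$, $(6,4)$, then $(d+6,g+8)$ is stable.*

*Proof.* If $(d,g)$ is stable, let the core $D$ be a general Brill–Noether curve. In the four listed cases, let $D$ be a smooth curve of type $(1,2)$, $(2,2)$, $(2,3)$ or $(3,3)$ on a smooth quadric $Q$. Take five general points of $D$ as vertices, and attach two general twisted cubics $R',R''$ through all five.

To check that this is a frame, move the vertices to the four coordinate points and $(1:1:1:1)$. The twisted cubics through them form the irreducible family
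$$s\mapsto\Big(\frac1{1-\alpha_1s}:\dots:\frac1{1-\alpha_4s}\Big),\qquad\alpha_1,\dots,\alpha_4\text{ distinct}.$$
The tangent direction at $s=0$ is $(\alpha_1,\dots,\alpha_4)$ modulo $(1,1,1,1)$, which is general. By symmetry, the same holds at each vertex. So we have a frame of type $(d+6,g+8)$. In the four listed cases, $R'$ and $R''$ are also transverse to $Q$ at the vertices.

If $(d,g)$ is stable, every cost is at least $e(\varphi_0)\ge1$, and Lemma 1 applies. If $(d,g)=(3,0)$ or $(4,1)$, Lemma 2 applies.

Let $(d,g)=(5,2)$ or $(6,4)$, and choose general weights. If $\varphi_0\ne\varphi_Q$, the cost is at least $e(\varphi_0)\ge g-1\ge1$, by (P1) and (P3). So suppose $\varphi_0=\varphi_Q$.

At a vertex, order the branches as $D,R',R''$. The tangent plane to $Q$ is $H_1=\{c_2x_2+c_3x_3=0\}$, where $c_2c_3\ne0$ by transversality. The matched triple containing $H_1$ has
$$c_1=-(\lambda_2c_2+\lambda_3c_3)/\lambda_1.$$
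So each of $H_2$ and $H_3$ moves in its pencil as $\lambda$ varies. The weights at the five vertices are independent. Matching therefore prescribes five general values for the map $R'\to\mathbb P^1$ of (P2), and likewise for $R''$.

Maps $\mathbb P^1\to\mathbb P^1$ of degree $e$ depend on $2e+1$ parameters, so such a map takes at most $2e+1$ of the prescribed values. If $j$ vertices are matched, the plane fields on $R'$ and $R''$ thus each have excess at least $(j-1)/2$. The cost is at least
$$(1-g)+(j-1)+(5-j)=5-g\ge1.$$
Apply Lemma 1. ∎

## 5. Proof of the Theorem

The three lists in the Theorem partition all cases, so it suffices to prove the "if" statements. The unstable cases were treated in §2.

**Genus $0$ and $1$.** Here $H^1(f^*T)=0$ automatically, because $f^*\mathcal O(1)$ is nonspecial. The pairs $(3,0)$ and $(4,1)$ are semistable by (P2). The pair $(5,1)$ is semistable by (P1), since $e(\varphi_Q)=0$ on the normalization of $D_5$.

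If $\operatorname{char}k\ne2$, the quartic $(1:s:s^3:s^4)$ has the plane field $(2s^3:-3s^2:1:0)$, of degree $3$ and excess $0$. So $(4,0)$ is semistable by (P1).

Proposition 6 now gives semistability in all the cases of part 2. These bundles have even degree and $g\le1$, so they are not stable.

**Genus at least $2$.** Let $4d-3g-12\ge0$, $g\ge2$ and $(d,g)\ne(5,2),(6,4)$. We show by induction on $d$ that $(d,g)$ is stable.

* If $d\ge g+5$ and $(d,g)\neq(7,2)$, then $(d-2,g)$ is stable by induction. Apply Proposition 6.
* If $(d,g)=(7,2)$, or if $d=g+3$ (so that $g\ge3$), apply Proposition 3.
* If $d=g+4$, or if $d=g+2$ (so that $g\ge5$), apply Proposition 5.
* If $d\le g+1$, then $g\ge8$. The pair $(d',g')=(d-6,g-8)$ satisfies $4d'-3g'-12\ge0$ and $d'\le g'+3$. If $g'\le1$, it is therefore $(3,0)$ or $(4,1)$. Otherwise it is $(5,2)$, $(6,4)$, or stable by induction. Apply Proposition 7. ∎
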